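\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\veps}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\title{Integrability of the dimer model: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short combinatorial proof of the theorem of Goncharov and Kenyon
that the dimer model on a minimal bipartite graph on a torus is a completely
integrable system.

The Hamiltonians, classical and quantum, commute because the Poisson pairing
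of two dimer covers is the signed number of contractible loops in their
difference. The number of Hamiltonians is found by counting the crossings of
zig-zag paths with signs.

Independence of the Hamiltonians is usually deduced from the theory of
spectral curves. We show instead, by an exchange argument and Euler's formula,
that their leading monomials are already independent. No algebraic geometry,
Kasteleyn operator or transformation of graphs is used.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Gamma$ be a finite bipartite graph on the oriented torus $\T=\R^2/\Z^2$
whose faces are discs. We orient the edges from black to white and identify
$1$-chains with functions on edges. A chain is then a \emph{cycle} when its
values add up to $0$ at every vertex.

A \emph{dimer cover} is a chain whose values are non-negative integers adding
up to $1$ at every vertex. We also view it as a set of edges. The difference
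$M-M'$ of two dimer covers is a disjoint union of oriented simple loops. If
$\delta$ is the sum of some of these loops, then $M-\delta$ and $M'+\delta$
are again dimer covers. We call this operation the \emph{exchange} along
$\delta$.

Goncharov and Kenyon \cite{GK} proved that the sums of dimer covers in fixed
homology classes form an integrable system. We recall their construction, and
then prove their theorem starting from the definitions.

\subsection{The Poisson structure.}

The moduli space of line bundles with connections on $\Gamma$ is the algebraic
torus $\L_\Gamma={\rm Hom}(H_1(\Gamma,\Z),\C^*)$. A cycle $\gamma$ defines a
monomial function $W_\gamma$ on it. Reverse the cyclic order of the edges at
each white vertex, and thicken the resulting ribbon graph to an oriented surface
with boundary, the \emph{conjugate surface}. Its intersection form $\veps$ on
$H_1(\Gamma,\Z)$ defines a Poisson bracket and a quantum torus algebra:
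$$
\{W_\gamma,W_{\gamma'}\}=\veps(\gamma,\gamma')\,W_{\gamma+\gamma'},
\qquad
X_\gamma X_{\gamma'}=q^{\veps(\gamma,\gamma')}X_{\gamma+\gamma'}.
$$

The \emph{zig-zag loops} $Z_1,\dots,Z_n$ are the closed paths which take the
rightmost turn at black vertices and the leftmost turn at white ones. They are
the boundary components of the conjugate surface. So they generate the kernel
of $\veps$, with the single relation $\sum Z_k=0$. The functions $W_{Z_k}$ are
the \emph{Casimirs}. Their level sets, which have codimension $n-1$, are the
symplectic leaves.

\subsection{The integrable system.}

We draw a zig-zag loop as a \emph{strand}: a curve which crosses the edges of
the loop at their midpoints, keeping the black vertices on its left and the
white ones on its right. The graph is \emph{minimal} if the lifts of the
strands to the plane are not closed, do not intersect themselves, and form no
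\emph{parallel bigon}, that is, no two of them both run from one common point
to another.\footnote{The first condition follows from the other two, since a
simple closed strand forms a parallel bigon with any strand crossing it.}
From now on $\Gamma$ is minimal.

The classes $z_k\in H_1(\T,\Z)=\Z^2$ of the strands are primitive vectors
(Section \ref{wedges}) with zero sum. Number the strands in the
counterclockwise order of these vectors, starting from a generic direction $u$
and breaking ties arbitrarily. The points $z_1+\dots+z_k$ are the boundary
lattice points of a convex polygon $N$.

Each edge $E$ is traversed from black to white by one zig-zag loop $Z_{i(E)}$,
and from white to black by one zig-zag loop $Z_{j(E)}$. The set
$$
\Phi:=\{E \mid i(E)>j(E)\}
$$
is a dimer cover (Lemma \ref{Phi}). Define the \emph{class} $[M]\in\Z^2$ of a
dimer cover $M$ as the homology class of $M-\Phi$ on $\T$, and set
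$$
H_a:=\sum_{[M]=a}W_{M-\Phi},\qquad \HH_a:=\sum_{[M]=a}X_{M-\Phi}.
$$
The \emph{Hamiltonians} are the functions $H_a$ indexed by the interior lattice
points of $N$. Let $g$ be their number.

\begin{theorem}[Goncharov--Kenyon]\label{main}
For every minimal bipartite graph $\Gamma$ on a torus the following holds.

i) The convex hull of the classes of dimer covers is $N$. One has
$\dim\L_\Gamma=2g+n-1$, so the symplectic leaves have dimension $2g$.

ii) $\{H_a,H_b\}=0$ and $\HH_a\HH_b=\HH_b\HH_a$ for all $a,b$.

iii) The $g$ Hamiltonians are independent on the generic symplectic leaf.
\end{theorem}

This contains Theorem 3.7 of \cite{GK}, together with the description of the
Newton polygon and the commutativity of the quantum Hamiltonians. Theorem 1.2 of
\cite{GK} states the same result for the phase space ${\mathcal X}_N$. That
space, with its bracket and Hamiltonians, is defined by gluing the tori
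$\L_\Gamma$, each of which is open and dense in it. So its integrability is the
assertion of Theorem \ref{main} for any one chart. We do not repeat the gluing
construction.

\medskip
\noindent{\bf Remark.} In \cite{GK} the function $H_a$ carries a sign depending
only on $a$. Also, $\Phi$ is replaced by a chain $\Phi_\alpha$ attached to
cyclically ordered points $0\le\alpha_1\le\dots\le\alpha_n\le1$ of the circle
$\R/\Z$. The value $\Phi_\alpha(E)$ is the length of the arc from
$\alpha_{i(E)}$ to $\alpha_{j(E)}$, which means that
$\Phi_\alpha=\Phi-\sum\alpha_kZ_k$. This change translates $N$ and multiplies
all the $H_a$ by one product of powers of Casimirs. So Theorem \ref{main} covers
every $\alpha$.

\subsection{Historical remarks.}

The proof in \cite{GK} has three ingredients. The chain $\Phi_\alpha$ and the
dimension count rest on the theory of triple crossing diagrams \cite{DT}.
Commutativity uses a flat structure glued from rhombi, possibly with folds.
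Independence is deduced from the theorem of Kenyon and Okounkov \cite{KO} on
Harnack curves with divisors.

Independence also follows from the inversion of the spectral transform by
Fock \cite{Fo}; see \cite{BCT}, \cite{GGK}, and the tropical limit in \cite{Ge}.
The survey \cite{Bo} derives it from the surjectivity of a map onto a space of
tropical curves. The system has been identified with one on loop groups
\cite{FM} and with one on networks \cite{Iz}, which gives other routes to
commutativity.

The proof below needs only Pick's formula, Hopf's theorem on the turning of a
Jordan curve, and elementary topology of surfaces. It borrows several ideas.
The dimer cover $\Phi$ and the description of $N$ appear in \cite{Gu},
\cite{Br}, \cite{IU1}, \cite{GK}, and our bound on the classes of dimer covers
is the usual one. The wedges of Section \ref{wedges} are the analog of those
used by Muller and Speyer \cite{MS} in a disc. Lemma \ref{euler} is a form of
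Kasteleyn's count \cite{Ka}. The involution in Section \ref{involution} is that
of \cite{GK}, and so is the use of the fact that a simple non-contractible loop
has total turning zero. Turning angles of an arbitrary flat drawing were used in
\cite{Iz} to produce Kasteleyn signs. Weighting double dimer loops by
$q^{\pm1}$ according to their orientation occurs in \cite{DKOPT}.

The dimer covers $M_a$ of Section \ref{extremal} are the extremal ones of
W.~Thurston \cite{WT} and Propp \cite{Pr}. That every lattice point of $N$ is
the class of a dimer cover is known, see \cite{IM}. In the theory of quiver
moduli the $M_a$ are called stable perfect matchings \cite{IU2}, \cite{BCQ}.
There their linear independence reflects the fact, obtained from a derived
equivalence, that the tautological bundles generate the Picard group. This
picture and the wall crossings of \cite{CI} suggested our argument, which uses
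no result of that theory.

To our knowledge, the new points are the identity of Lemma \ref{three} and,
chiefly, the proof of independence by Proposition \ref{separate}.

\subsection{The structure of the paper.}

Parts i), ii) and iii) of Theorem \ref{main} are proved in Sections
\ref{secN}, \ref{secC} and \ref{secI}. Minimality enters only in Section
\ref{secN}. Sections \ref{secC} and \ref{secI} do not depend on each other.

\section{Minimal bipartite graphs and their Newton polygons}\label{secN}

Let $\widetilde\Gamma$ be the lift of $\Gamma$ to the plane. A chain on
$\Gamma$ and its periodic lift are denoted by the same letter. The
\emph{index} of a dimer cover $M$ at a face $F$ with $|F|$ sides is
$$
\ind_F(M):=1-\frac{|F|}{2}+\sum_{E\in\partial F}M(E).
$$

\subsection{Wedges and the reference dimer cover.}\label{wedges}

Since no lifted strand is closed, $z_k\neq0$. Two lifted strands whose classes
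have the same direction are disjoint. Indeed, some translation moves each of
them forward along itself, so a crossing and its translate would give a
parallel bigon. It follows that each strand is a simple loop on $\T$, so $z_k$
is primitive, and that $z_{i(E)}$ and $z_{j(E)}$ have different directions for
every edge $E$.

The strands cut the plane into \emph{cells}, one for each vertex and one for
each face of $\widetilde\Gamma$. The corners of the cells are the midpoints of
the edges. Two half-strands issue from the midpoint of an edge $E$. We call
them its \emph{$i$-ray} and its \emph{$j$-ray}, see Figure \ref{fig}. By
minimality they are simple and never meet again, so they cut the plane in two.
The \emph{wedge} $S_E$ is the part on the left of the $i$-ray. Of the four cells
around the midpoint it contains only the upper one in Figure \ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
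\fill[gray!25] (0,0)--(1.3,1.3)--(-1.3,1.3)--cycle;
\draw[very thick] (-1.5,0)--(1.5,0);
\draw[->] (-0.9,-0.9)--(1.3,1.3) node[right] {$i$-ray};
\draw[->] (0.9,-0.9)--(-1.3,1.3) node[left] {$j$-ray};
\fill (-1.5,0) circle (3pt);
\filldraw[fill=white] (1.5,0) circle (3pt);
\node at (0,0.85) {$S_E$};
\node at (1,-0.25) {$E$};
\end{tikzpicture}
\caption{The two strands through an edge, and its wedge.\label{fig}}
\end{figure}

\begin{lemma}\label{Phi}
The set $\Phi$ is a dimer cover, and $\ind_F(\Phi)=0$ for every face $F$.
\end{lemma}

\begin{proof}
Take a cell $C$, and let $s$ be the sum of the indicator functions
$\one_{S_E}$ over the corners $E$ of $C$. The oriented boundary of $S_E$ is its
$i$-ray minus its $j$-ray. If a side of $C$ runs from $E$ to $E'$, then one ray
of $E$ consists of this side followed by a ray of $E'$ of the other type. This
pairs off the rays of all the corners. So in the boundary of $s$ everything
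cancels except the sides of $C$. By Figure \ref{fig}, each side comes with the
orientation which has a face on its left and a vertex on its right.

Hence $s+\one_C$ is constant if $C$ is the cell of a vertex, and $s-\one_C$ is
constant if $C$ is the cell of a face $F$. Evaluate these constants inside $C$.
In the first case $s=0$ there. In the second $s=|F|/2$, because $F$ is the upper
face for every second edge of its boundary. So outside $C$ we have
\begin{equation}\label{s}
s=1 \ \mbox{ for a vertex},\qquad s=|F|/2-1 \ \mbox{ for a face}.
\end{equation}

The rays of $E$ stay within a bounded distance of half-lines with directions
$z_{i(E)}$ and $z_{j(E)}$. So a far away point in the direction $u$ lies in
$S_E$ exactly when $u$ is in the counterclockwise arc from $z_{i(E)}$ to
$z_{j(E)}$, that is, when $E\in\Phi$. At such a point the two equalities
(\ref{s}) are the two claims of the lemma.
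\end{proof}

Set $\Phi_k:=\Phi+Z_1+\dots+Z_k$. The chain $Z_k$ equals $1$ where $i(E)=k$,
equals $-1$ where $j(E)=k$, and vanishes elsewhere. By induction, $\Phi_k$ is
the set of edges for which $i(E)$ comes after $j(E)$ in the order
$k+1,\dots,n,1,\dots,k$. So $\Phi_k$ is a dimer cover of class
$z_1+\dots+z_k$, and
\begin{equation}\label{half}
\Phi_{k-1}\ \mbox{contains every edge $E$ with $j(E)=k$.}
\end{equation}
Each side of the cell of a face $F$ lies on the $i$-strand of one of its ends
and on the $j$-strand of the other. Therefore
\begin{equation}\label{Zface}
\sum_{E\in\partial F}Z_k(E)=0.
\end{equation}

\subsection{Indices and the Euler characteristic.}

\begin{lemma}\label{euler}
Let $R$ be a compact surface made of faces, in the plane or in a cylinder
covering $\T$. If a dimer cover $M$ contains every second edge of each
boundary circle of $R$, then $\sum_{F\subset R}\ind_F(M)=\chi(R)$.
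\end{lemma}

\begin{proof}
Suppose $R$ has $f$ faces, $e$ interior edges, $v$ interior vertices and $b$
boundary edges. Then $M$ has $v/2$ interior edges and $b/2$ boundary edges. The
sum equals $f-(e+b/2)+(v+b/2)=f-e+v=\chi(R)$.
\end{proof}

\begin{corollary}\label{noloops}
For any dimer cover $M$, no loop of $M-\Phi$ is contractible.
\end{corollary}

\begin{proof}
Inside such a loop the indices of $\Phi$ would add up to $1$, but they all
vanish.
\end{proof}

\subsection{The Newton polygon and the dimension count.}

\begin{proof}[Proof of part i) of Theorem \ref{main}]
The determinant $z_k\wedge z_l$ is the intersection number of the strands $Z_k$
and $Z_l$ on $\T$. Each edge $E$ gives one crossing, which is positive for the
ordered pair $(Z_{i(E)},Z_{j(E)})$. Hence
$$
2\,{\rm Area}(N)=\sum_{k<l}z_k\wedge z_l
=\#\{\mbox{edges}\}-2\,\#\Phi
=\#\{\mbox{edges}\}-\#\{\mbox{vertices}\}.
$$
This is the number of faces, so $N$ is not degenerate. The right side equals
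${\rm rk}\,H_1(\Gamma,\Z)-1$, and by Pick's formula the left side equals
$2g+n-2$. So $\dim\L_\Gamma=2g+n-1$.

A dimer cover $M$ contains at most half of the edges of $Z_k$, and by
(\ref{half}) the cover $\Phi_{k-1}$ attains this bound. All these edges cross
the strand $Z_k$ positively. Thus $([M]-[\Phi_{k-1}])\wedge z_k\le0$ for all
$k$, and these are the inequalities defining $N$. Finally, each vertex of $N$
is the class of some $\Phi_k$.
\end{proof}

\section{Commutativity of the Hamiltonians}\label{secC}

\subsection{The pairing of dimer covers.}

Let $\rho(M,M')$ be the number of counterclockwise contractible loops of $M-M'$
minus the number of clockwise ones.

\begin{lemma}\label{three}
Any three dimer covers satisfy
$$
\veps(M_1-M_0,\,M_2-M_0)=\rho(M_0,M_1)+\rho(M_1,M_2)+\rho(M_2,M_0).
$$
\end{lemma}

\begin{proof}
Consider the edges of $M_0,M_1,M_2$ at a vertex $v$. Put $o_v=0$ if two of them
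coincide. Otherwise put $o_v=1$ if they are in counterclockwise order on $\T$,
and $o_v=-1$ if not. We show that both sides equal
\begin{equation}\label{o}
\frac12\sum_{v\ {\rm black}}o_v-\frac12\sum_{v\ {\rm white}}o_v.
\end{equation}

The cycles $M_1-M_0$ and $M_2-M_0$ meet along common loops, which do not
contribute to their intersection number, and along common paths. The ends of
these paths are the vertices with $o_v\ne0$. On $\T$, the two cycles cross along
a path with ends $v,v'$ if $o_v=o_{v'}$, with this sign, and only touch
otherwise. So the path contributes $(o_v+o_{v'})/2$. On the conjugate surface
the same rule holds with the signs at the white vertices reversed. So the left
side is (\ref{o}).

For the right side, draw $\Gamma$ on the flat torus with smooth edges leaving
each vertex in distinct directions, and measure angles in full turns. By Hopf's
theorem, a simple contractible loop has total turning $1$ if it is
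counterclockwise and $-1$ if it is clockwise. A simple loop of class $\tau\ne0$
has total turning $0$.\footnote{Lift it to the cylinder $\R^2/\Z\tau$ and map
the cylinder to $\C^*$ by the exponential. This adds to the turning the winding
number of the image around $0$. The image is a Jordan curve enclosing $0$, so by
Hopf's theorem its turning equals its winding number.}
So $\rho(M,M')$ is the total turning of $M-M'$.

Let $\kappa(M)$ be the total turning along the edges of $M$. Let $t_v(M,M')$ be
the turn of a path which enters $v$ along $M$ and leaves along $M'$. It is the
counterclockwise angle from the first edge to the second, minus $1/2$. We set
it to $0$ if the two edges coincide. It is skew-symmetric, so
$$
\rho(M,M')=\kappa(M)-\kappa(M')
+\sum_{v\ {\rm white}}t_v(M,M')-\sum_{v\ {\rm black}}t_v(M,M').
$$
Add this up over the three pairs. The terms $\kappa$ cancel, and
$t_v(M_0,M_1)+t_v(M_1,M_2)+t_v(M_2,M_0)=-o_v/2$. We get (\ref{o}).
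\end{proof}

\subsection{Classical and quantum Hamiltonians.}\label{involution}

\begin{proof}[Proof of part ii) of Theorem \ref{main}]
Lemma \ref{three} and Corollary \ref{noloops} give
$\veps(M-\Phi,M'-\Phi)=\rho(M,M')$. Summing over the pairs with $[M]=a$ and
$[M']=b$, we obtain
\begin{align*}
\{H_a,H_b\}&=\sum\rho(M,M')\,W_{M+M'-2\Phi},\\
\HH_a\HH_b-\HH_b\HH_a&=\sum\bigl(q^{\rho(M,M')}-q^{-\rho(M,M')}\bigr)X_{M+M'-2\Phi}.
\end{align*}
The exchange along all contractible loops of $M-M'$ is an involution on these
pairs. It preserves $M+M'$ and changes the sign of $\rho$. So both sums vanish.
\end{proof}

\section{Independence of the Hamiltonians}\label{secI}

In this section $a$ and $b$ are interior lattice points of $N$. We first choose
a leading monomial $W_{M_a-\Phi}$ in each Hamiltonian. Then we find a disc over
which the sum of indices distinguishes one of the $M_a$ from the others.

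\subsection{Extremal dimer covers.}\label{extremal}

Cross each edge by an \emph{arrow}, going from the lower face in Figure
\ref{fig} to the upper one. A \emph{walk} is a path on the faces which follows
the arrows. The arrows around a vertex form a closed walk, so any face can be
reached from any other. For a chain $\psi$ and a walk $p$, let $\psi(p)$ be the
sum of the values of $\psi$ on the edges crossed by $p$. A function $f$ on the
faces is a $2$-chain, and $\partial f(E)$ is the increment of $f$ along the
arrow crossing $E$. Fix a face $F_0$ of $\Gamma$.

\begin{lemma}\label{Ma}
For each $a$ there is a dimer cover $M_a$ of class $a$ with the following
properties. Every face is reached from $F_0$ by a walk which does not cross
$M_a$. Every non-trivial closed walk crosses $M_a$.
\end{lemma}

\begin{proof}
Let $\psi$ be the sum of $\Phi$ and an integral cycle of class $a$. Since $a$ is
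interior, $a=\sum t_k[\Phi_k]$ with all $t_k>0$ and $\sum t_k=1$. The cycle
$\psi-\sum t_k\Phi_k$ is null-homologous on $\T$, so its intersection number
with a closed walk $p$ is zero. That is, $\psi(p)=\sum t_k\Phi_k(p)$. By
(\ref{half}) every edge lies in some $\Phi_k$, so $\psi(p)>0$ for every
non-trivial closed walk.

Therefore $\psi$ attains a minimum $d(F)$ on the walks from $F_0$ to $F$. Put
$M_a:=\psi-\partial d$. If the arrow crossing $E$ goes from $F$ to $F'$, then
$M_a(E)=\psi(E)+d(F)-d(F')\ge0$, with equality along the minimizing walks. So
$M_a$ is a dimer cover of class $a$ with the first property. It has the second
because it agrees with $\psi$ on closed walks.
\end{proof}

For each face $F$ of $\Gamma$ fix a walk $p_F$ from $F_0$ to $F$. Define the
\emph{cost} of a chain by $c(\psi):=\sum_F\psi(p_F)$.

\begin{lemma}\label{cost}
Let $\delta\ne0$ be a cycle on $\Gamma$ which is null-homologous on $\T$ and
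non-negative outside $M_a$. Then $c(\delta)>0$.
\end{lemma}

\begin{proof}
Write $\delta=\partial f$. The function $f$ does not decrease along walks which
avoid $M_a$, so $f\ge f(F_0)$. It is not constant, so
$c(\delta)=\sum_F\bigl(f(F)-f(F_0)\bigr)>0$.
\end{proof}

A \emph{move} for $a$ is a finitely supported integer function $f$ on the faces
of $\widetilde\Gamma$ such that $M_a+\partial f$ is a dimer cover of
$\widetilde\Gamma$. Its \emph{cost} is the cost of the projection of the finite
cycle $\partial f$ to $\Gamma$. The cost is linear in $f$ and does not depend on
$a$.

\begin{corollary}\label{conseq}
i) Any other dimer cover of class $a$ costs more than $M_a$.

ii) The cost of a non-zero move is a positive integer.

iii) For $a\ne b$, all loops of $M_a-M_b$ have the same non-zero class.
\end{corollary}

\begin{proof}
i) Apply Lemma \ref{cost} to $M-M_a$.

ii) The cycle $\partial f\neq0$ is non-negative outside $M_a$ and non-positive
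on $M_a$. So nothing cancels in its projection, and Lemma \ref{cost} applies.

iii) Disjoint simple non-contractible loops on a torus have equal or opposite
classes. So if the claim fails, one or two of the loops form a null-homologous
cycle $\delta$. Then $\delta\ge0$ outside $M_b$ and $-\delta\ge0$ outside $M_a$.
So both $c(\delta)$ and $c(-\delta)$ are positive, which is absurd.
\end{proof}

\subsection{The cheapest move.}

\begin{proposition}\label{separate}
Let $A$ be a non-empty set of interior lattice points of $N$. There are a point
$a\in A$ and a disc $U$ made of faces of $\widetilde\Gamma$ such that
$$
\sum_{F\subset U}\ind_F(M_a)=1,\qquad
\sum_{F\subset U}\ind_F(M_b)=0\quad\mbox{for all other } b\in A.
$$
\end{proposition}

\begin{proof}
{\it Step 1. The choice of $a$ and $U$.}
Fix a lift $\widetilde F_0$ of $F_0$. Consider the pairs $(a,f)$ where $a\in A$
and $f$ is a move for $a$ with $f(\widetilde F_0)\ge1$. Such pairs exist.
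Indeed, let $R$ be the set of faces reached from $\widetilde F_0$ by walks
avoiding $M_a$. By Lemma \ref{Ma} these walks never repeat a face of $\Gamma$,
so $R$ is finite. Every arrow leaving $R$ crosses $M_a$, so
$M_a+\partial\one_R\ge0$, and $\one_R$ is a move.

Choose a pair $(a,f)$ of the least cost. It has the following property:
\begin{itemize}
\item[$(*)$] If $f=f_1+f_2$, and each of $f_1,f_2$ is a move for some point of
$A$, then $f_1=0$ or $f_2=0$.
\end{itemize}
Indeed, one of the two summands is at least $1$ at $\widetilde F_0$, so it costs
at least as much as $f$. The other one then vanishes by Corollary
\ref{conseq}\,ii).

Put $M':=M_a+\partial f$. Take one of the loops of $M'-M_a$ and write it as
$\partial f_1$, where $f_1=\pm\one_U$ and $U$ is the closed disc it bounds. By
exchange, $f_1$ and $f-f_1$ are moves for $a$. So $f=f_1$ by $(*)$, and
$f=\one_U$ because $f(\widetilde F_0)\geq1$. Lemma \ref{euler} now gives the
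first equality.

A move for $a$ does not decrease along walks avoiding $M_a$. So by Lemma
\ref{Ma} the disc $U$ contains a lift of every face of $\Gamma$, and hence a lift
of every edge.

\medskip
{\it Step 2. For $b\in A$, $b\ne a$, the difference $M'-M_b$ has no closed loop
in the plane.}
Suppose it has one, and write it as $\partial f_1$ with $f_1$ finitely supported.
By exchange, $f_1$ is a move for $b$ and $f-f_1$ is a move for $a$. So $f_1=f$
by $(*)$, and the loop is $\partial U=M'-M_a$. Thus $M_a$ and $M_b$ agree at
every vertex of $\partial U$.

By Corollary \ref{conseq}\,iii) the components of $M_a-M_b$ in the plane are
infinite lines. They miss $\partial U$, so they miss $U$. Since $U$ contains a
lift of every edge, $M_a=M_b$. This contradicts $a\neq b$.

\medskip
{\it Step 3. The sum of the indices of $M_b$.}
In the plane write $M_a-M_b=\partial h$ with $h$ integer valued. Then
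$M'-M_b=\partial h'$, where $h':=h+\one_U$. All the loops of $M_a-M_b$ on $\T$
have one class $\tau$. So for each $k\in\Z$ the boundary of $\{h\ge k\}$ is a
single line $L_k$, invariant under $\tau$. The boundary of $\{h'\ge k\}$
consists of components of $M'-M_b$ and agrees with $L_k$ outside $U$. It has
only two ends, and by Step 2 it has no closed component. So it is also a single
line $L'_k$.

Only finitely many of the $L_k$ meet $U$, each within a bounded stretch. Divide
the plane by a multiple of $\tau$ so large that the union of $U$ and these
stretches embeds in the quotient cylinder. The function $h$ descends to the
cylinder, and we again put $h'=h+\one_U$ there. Each of the lines $L_k$, $L_k'$
closes up to one circle going around the cylinder. So for large $m$ the regions
$$
\{k\le h'<m\}\qquad\mbox{and}\qquad\{k\le h<m\}
$$
are annuli, and $M_b$ contains every second edge of their boundaries. By Lemma
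\ref{euler} the indices of $M_b$ add up to zero over each of them. The first is
obtained from the second by adding the faces of $U$ with $h=k-1$. So the
indices of $M_b$ add up to zero over these faces. Summing over $k$ gives the
second equality.
\end{proof}

\subsection{From leading monomials to Hamiltonians.}

\begin{proof}[Proof of part iii) of Theorem \ref{main}]
We claim that the $g$ cycles $M_a-\Phi$ are linearly independent modulo the
zig-zag loops. Suppose that
$$
\sum_b x_b\,(M_b-\Phi)=\sum_k y_kZ_k,
$$
and that the set $A=\{b\mid x_b\ne0\}$ is not empty. Take $a$ and $U$ from
Proposition \ref{separate}, and apply the linear functional
$$
\gamma\longmapsto\sum_{F\subset U}\ \sum_{E\in\partial F}\gamma(E).
$$
By (\ref{Zface}) it kills the right side. By Lemma \ref{Phi} it sends
$M_b-\Phi$ to $\sum_{F\subset U}\ind_F(M_b)$, so it sends the left side to
$x_a\ne0$. This contradiction proves the claim.

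Identify the cotangent spaces of $\L_\Gamma$ with $H_1(\Gamma,\C)$ by
$d\log W_\gamma\mapsto\gamma$. For $t>0$ consider the point of $\L_\Gamma$ where
$W_\gamma=t^{c(\gamma)}$ for all $\gamma$. By Corollary \ref{conseq}\,i), at this
point
$$
d\log H_a=\frac{\sum_{[M]=a}t^{c(M)}\,(M-\Phi)}{\sum_{[M]=a}t^{c(M)}}
\ \longrightarrow\ M_a-\Phi\qquad\mbox{as } t\to0.
$$
So for small $t$ the differentials of the $g$ Hamiltonians and of the Casimirs
$W_{Z_1},\dots,W_{Z_{n-1}}$ are linearly independent. This is a Zariski open
condition, so it holds on a dense open subset of $\L_\Gamma$. On that subset the
$dH_a$ stay independent when restricted to the level sets of the Casimirs, which
are the symplectic leaves.
\end{proof}

\begin{thebibliography}{DKOPT}

\bibitem[Bo]{Bo} R. Bocklandt, {\it A dimer ABC}. arXiv:1510.04242.

\bibitem[BCQ]{BCQ} R. Bocklandt, A. Craw, A. Quintero V\'elez,
{\it Geometric Reid's recipe for dimer models}. arXiv:1305.0156.

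\bibitem[BCT]{BCT} C. Boutillier, D. Cimasoni, B. de Tili\`ere,
{\it Minimal bipartite dimers and higher genus Harnack curves}.
Probab. Math. Phys. 4 (2023).

\bibitem[Br]{Br} N. Broomhead, {\it Dimer models and Calabi-Yau algebras}.
arXiv:0901.4662.

\bibitem[CI]{CI} A. Craw, A. Ishii, {\it Flops of $G$-Hilb and equivalences of
derived categories by variation of GIT quotient}. Duke Math. J. 124 (2004).

\bibitem[DKOPT]{DKOPT} D. Douglas, R. Kenyon, N. Ovenhouse, S. Panitch, S. Tata,
{\it A quantum $N$-dimer model}. arXiv:2510.07543.

\bibitem[Fo]{Fo} V. Fock, {\it Inverse spectral problem for GK integrable
system}. arXiv:1503.00289.

\bibitem[FM]{FM} V. Fock, A. Marshakov, {\it Loop groups, clusters, dimers and
integrable systems}. arXiv:1401.1606.

\bibitem[Ge]{Ge} T. George, {\it Tropicalization of Fock's inverse spectral
transform}. arXiv:2609.06241.

\bibitem[GGK]{GGK} T. George, A. Goncharov, R. Kenyon, {\it The inverse spectral
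map for dimers}. Math. Phys. Anal. Geom. 26 (2023).

\bibitem[GK]{GK} A. Goncharov, R. Kenyon, {\it Dimers and cluster integrable
systems}. Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013). arXiv:1107.5588.

\bibitem[Gu]{Gu} D. Gulotta, {\it Properly ordered dimers, $R$-charges, and an
efficient inverse algorithm}. arXiv:0807.3012.

\bibitem[IM]{IM} \'A. Ibeas Mart\'{\i}n, {\it Full support of the Kasteleyn
operator associated with a bipartite toroidal graph}. arXiv:1206.5178.

\bibitem[IU1]{IU1} A. Ishii, K. Ueda, {\it A note on consistency conditions on
dimer models}. arXiv:1012.5449.

\bibitem[IU2]{IU2} A. Ishii, K. Ueda, {\it Dimer models and the special McKay
correspondence}. arXiv:0905.0059.

\bibitem[Iz]{Iz} A. Izosimov, {\it Dimers, networks, and cluster integrable
systems}. Geom. Funct. Anal. 32 (2022), 861--880.

\bibitem[Ka]{Ka} P. Kasteleyn, {\it Dimer statistics and phase transitions}.
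J. Math. Phys. 4 (1963).

\bibitem[KO]{KO} R. Kenyon, A. Okounkov, {\it Planar dimers and Harnack curves}.
Duke Math. J. 131 (2006). arXiv:math/0311062.

\bibitem[MS]{MS} G. Muller, D. Speyer, {\it The twist for positroid varieties}.
Proc. London Math. Soc. 115 (2017).

\bibitem[Pr]{Pr} J. Propp, {\it Lattice structure for orientations of graphs}.
arXiv:math/0209005.

\bibitem[ThD]{DT} D. Thurston, {\it From dominoes to hexagons}.
arXiv:math/0405482.

\bibitem[ThW]{WT} W. Thurston, {\it Conway's tiling groups}.
Amer. Math. Monthly 97 (1990).

\end{thebibliography}

\end{document}
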